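\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Commutators, cosets and the Fourier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec.intro}

How many cosets does it take to write down an integer-valued function of algebra norm $M$? For each fixed prime $p$ we shall show that
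\begin{itemize}
\item exponentially many can be needed in a group of nilpotency class $2$ and exponent $p$ (exponent $4$ if $p=2$);
\item subexponentially many always suffice in an abelian group of exponent $p$;
\item among functions of small rank our examples are close to the worst possible in any finite group.
\end{itemize}

Given a finite group $G$, the \textbf{algebra norm} $\|f\|_{A(G)}$ of $f:G \rightarrow \C$ is the least value of $\|u\|\|v\|$ over all ways of writing $f(x)=\langle \pi(x)u,v\rangle$ with $\pi$ a unitary representation \cite{eym}. If $G$ is abelian this is the sum of the moduli of the coefficients in the expansion of $f$ in characters. The \textbf{length} of $f:G \rightarrow \Z$ is
\begin{equation*}
\ell(f):=\min\Big\{\sum_W{|z_W|} : f=\sum_W{z_W1_W} \text{ with }z_W \in \Z\Big\},
\end{equation*}
where $W$ runs over the cosets of subgroups of $G$. Each $1_W$ has norm $1$, so $\|f\|_{A(G)} \leq \ell(f)$.

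Quantitative forms of the idempotent theorem of Cohen \cite{coh} and Host \cite{hos} go the other way, and bound $\ell(f)$ in terms of $M=\|f\|_{A(G)}$. The first were the doubly exponential bounds of Green and Sanders for abelian groups \cite{gs1,gs2}. Sanders improved these to $\exp(M^{3+o(1)})$ in $\F_2^n$ \cite{san19} and $\exp(M^{4+o(1)})$ in all finite abelian groups \cite{san20}, and gave a triply exponential bound for all finite groups in \cite{san21}. Recently Carenini \cite{car}, using a lemma of Beke, Goh, Hatami, Jaffe and Naylor \cite{bek}, brought the last of these down to $\exp(O(M^4))$.

Much less has been known about lower bounds. An arithmetic progression of size $N$ in a large group of prime order has length $N$ and norm $O(\log N)$, so one exponential is needed in general. In \cite[\S1]{san21} Sanders suggests that progressions may be extremal, and points to their absence from $\F_2^n$ as grounds for hoping for a polynomial bound there. He also records that he knows of no example depending essentially on non-commutativity.

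Our first result gives such examples. They show that the exponential remains necessary in groups with no long progressions at all.

\begin{theorem}\label{thm.low}
Suppose that $p$ is a prime and $M$ is sufficiently large. Then there is a finite group $G$ of class $2$ and exponent $p$ (exponent $4$ if $p=2$), and $f:G \rightarrow \Z$ with $\|f\|_{A(G)} \leq M$, such that every representation
\begin{equation*}
f=\sum_W{z_W1_W} \text{ with }z_W \in \Z
\end{equation*}
has $\exp(\Omega_p(M))$ non-zero terms.
\end{theorem}

The obstruction is one of divisibility: $pf$ is an integer combination of at most $M$ cosets. To know that commutators are really to blame we need an upper bound in abelian groups that is \emph{below} exponential. This is our second result.

\begin{theorem}\label{thm.up}
Suppose that $p$ is a fixed prime and $f:\F_p^n \rightarrow \Z$ has $\|f\|_{A(\F_p^n)} \leq M$. Then $\ell(f) \leq \exp(M^{4/5+o(1)})$.
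\end{theorem}

The groups in Theorem \ref{thm.low} are subgroups of powers of the Heisenberg group of order $p^3$. Every finite non-abelian group of exponent $p$ contains a copy of this: take a non-central element of the second centre, and an element not commuting with it. The two theorems therefore give a dichotomy.

\begin{corollary}
Suppose that $P$ is a finite group of prime exponent. Then the idempotent theorem holds with a bound $\exp(o(M))$ on the subgroups of the powers of $P$ if and only if $P$ is abelian.
\end{corollary}

The \textbf{rank} of $f$ is the rank of the matrix $(f(x^{-1}y))_{x,y \in G}$. The functions in Theorem \ref{thm.low} have rank at most $M$, and for such functions the lower bound is sharp apart from logarithms in the exponent.

\begin{theorem}\label{thm.rank}
Suppose that $G$ is a finite group and $f:G \rightarrow \Z$ has rank $r \geq 2$ and $\|f\|_{A(G)} \leq M$. Then $G$ can be partitioned into $\exp(O(M\log^2r))$ cosets on each of which $f$ is constant.
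\end{theorem}

In particular a Boolean $f$ of this kind has a coset decision tree, in the sense of \cite{san21}, with $\exp(O(M\log^2r))$ leaves. For Boolean functions on $\F_2^n$, results of this strength are due to Tsang, Wong, Xie and Zhang \cite{twxz}.

We should be clear about what is left open. We prove neither a polynomial bound in $\F_2^n$ nor a bound $\exp(O(M))$ in all finite groups. Moreover, the functions in Theorem \ref{thm.low} are integer-valued, as in \cite[Theorem 1.4]{san21}, but not Boolean.

\section{Notation and basic facts}\label{sec.not}

Until \S\ref{sec.rank} all implied constants may depend on $p$, and $M$ is large in terms of $p$. In this section $G$ is a finite vector space over $\F_p$. We write $\wh{G}$ for its group of characters, and $f \ast m_H(x):=\E_{h \in H}{f(x+h)}$ for $H \leq G$.

The proof of Theorem \ref{thm.up} passes through functions with values in $R:=\Z[\omega]$, where $\omega:=\exp(2\pi i/p)$. For $a \in \Q(\omega)$ let $|a|_*$ be the mean of $|\sigma(a)|$ over the embeddings $\sigma:\Q(\omega) \rightarrow \C$. This satisfies the triangle inequality and is unchanged on multiplying $a$ by $\omega$. By the AM-GM inequality $|a|_* \geq 1$ for non-zero $a \in R$. For $f:G \rightarrow \Q(\omega)$ put
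\begin{equation*}
\wh{f}(\gamma):=\sum_{x \in G}{f(x)\overline{\gamma(x)}} \text{ and } N(f):=\E_{\gamma \in \wh{G}}{|\wh{f}(\gamma)|_*}.
\end{equation*}
Note that the transform uses counting measure. Since $N(f)$ is the mean of $\|\sigma \circ f\|_{A(G)}$ we have $|f(x)|_* \leq N(f)$ for all $x$, and $N(f)=\|f\|_{A(G)}$ if $f$ is rational-valued.

The \textbf{coordinates} of $f$ are the rational-valued functions $f^{(j)}$ with $f=\sum_{j=0}^{p-2}{f^{(j)}\omega^j}$. They are fixed linear combinations of the functions $\sigma \circ f$, so
\begin{equation}\label{eqn.coord}
|\wh{f^{(j)}}(\gamma)|=O\Big(\sum_{k=1}^{p-1}{|\wh{f}(\gamma^k)|_*}\Big) \text{ and } \|f^{(j)}\|_{A(G)}=O(N(f)).
\end{equation}
For $R$-valued $f$ we set $\ell(f):=\sum_j{\ell(f^{(j)})}$. Length is subadditive and does not increase on composition with an affine map. Moreover $\ell(fg)=O(\ell(f)\ell(g))$, and characters have length $O(1)$.

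Given $H \leq G$ and $\Gamma \subset \wh{H}$, the \textbf{mass} of $f$ over $\Gamma$ is
\begin{equation*}
\mu_H(\Gamma):=\E_{\gamma \in \wh{G}}{|\wh{f}(\gamma)|_*1_\Gamma(\gamma|_H)}.
\end{equation*}

We shall use two results from additive combinatorics. The first is Chang's lemma \cite{cha}.

\begin{lemma}\label{lem.chang}
Suppose that $X \subset G$ has density at least $e^{-L}$, where $L \geq 1$, and $s \in (0,1]$. Then $\Spec_s(X):=\{\gamma:|\E_{x \in X}{\gamma(x)}| \geq s\}$ spans a space of dimension $O(Ls^{-2})$.
\end{lemma}

The second is the polynomial Freiman-Ruzsa theorem of Gowers, Green, Manners and Tao \cite{ggmt1,ggmt2}: a non-empty $A \subset G$ with $|A+A| \leq K|A|$ is covered by $(2K)^{O(1)}$ cosets of a subspace of size at most $|A|$. We need it in the following form.

\begin{lemma}\label{lem.pfr}
Suppose that $u:G \rightarrow \Z$ is non-zero and $\|u\|_{A(G)}=O(M)$. Then there is some $H_0 \leq G$ with $|H_0| \geq M^{-O(1)}|\supp u|$ such that $\supp u$ has density at least $M^{-O(1)}$ in a coset of $H_0$.
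\end{lemma}

\begin{proof}
Put $S:=\supp u$. We have $\E|\wh{u}|^2 \geq |S|$ and $\E|\wh{u}|=O(M)$, so H\"older's inequality gives $\E|\wh{u}|^4=\Omega(M^{-2}|S|^3)$. Since $|u|=O(M)$, the set $S$ has $\Omega(M^{-6}|S|^3)$ additive quadruples. By the Balog-Szemer\'edi-Gowers theorem \cite[\S2.5]{tv} there is $A \subset S$ with $|A| \geq M^{-O(1)}|S|$ and $|A+A| \leq M^{O(1)}|A|$. Cover $A$ as above and take the coset containing most of it.
\end{proof}

Finally we need a bound on the dimension of the support. The argument goes back to Zygmund and Pichorides; see the introduction of \cite{bg}.

\begin{lemma}\label{lem.dim}
Suppose that $u:G \rightarrow \Z$ is non-zero and $\|u\|_{A(G)} \leq K$. Then $\supp u$ spans a space of dimension at most $16K^2\log (8\|u\|_{\ell_1(G)})$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d \in \supp u$ be independent and put $X(\gamma):=\sum_i{\sgn(u(x_i))\gamma(x_i)}$. By Hoeffding's inequality $|X|>d/2K$ with probability at most $4\exp(-d/16K^2)$. Hence
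\begin{equation*}
d \leq \sum_i{|u(x_i)|}=\E_\gamma{\wh{u}(\gamma)X(\gamma)} \leq \frac{d}{2}+4d\|u\|_{\ell_1(G)}\exp(-d/16K^2),
\end{equation*}
which rearranges to the claim.
\end{proof}

\section{Overview and conditional proofs}\label{sec.over}

In this section we state three propositions and deduce Theorems \ref{thm.low} and \ref{thm.up} from them.

For the lower bound, consider the number of carries made in adding up $n$ digits whose sum is $0$ modulo $p$. In an abelian group this function has length $O(n)$, because each carry is determined by two consecutive partial sums. We shall place the digits in the centre of a group in such a way that no subgroup of small index can see a long partial sum. The following codes, constructed in \S\ref{sec.code}, make this possible.

\begin{proposition}\label{prop.code}
Suppose that $n$ is even and sufficiently large. Then there is some $B \leq \F_p^n$ such that whenever $\xi \in \F_p^n$ has Hamming distance at least $n/10$ from every constant vector, the bilinear form
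\begin{equation*}
\beta_\xi:B \times B^\perp \rightarrow \F_p; (a,b) \mapsto \sum_i{\xi_ia_ib_i}
\end{equation*}
has rank greater than $n/80$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.low}]
Let $n$ be the largest even integer with $p^3n \leq M$, let $B$ be as above, and put $Z:=\{z \in \F_p^n:\sum_i{z_i}=0\}$. Define $G:=B \times B^\perp \times Z$ with
\begin{equation*}
(a,b,z)(a',b',z'):=(a+a',b+b',z+z'+ab'),
\end{equation*}
where $ab'$ is the coordinate-wise product, which lies in $Z$. This is a subgroup of the $n$th power of the Heisenberg group of order $p^3$, and it has the stated class and exponent. We identify $Z$ with the central subgroup $\{(0,0,z)\}$.

Write $\overline{t}$ for the representative of $t \in \F_p$ in $\{0,\dots,p-1\}$ and set
\begin{equation*}
f(a,b,z):=\frac{1}{p}\sum_{i=1}^n{\overline{z_i}}.
\end{equation*}
This is integer-valued. The $i$th summand factors through a homomorphism to a group of order $p^3$, so $f$ is a combination of at most $p^3n$ cosets with coefficients in $\frac{1}{p}\Z \cap [0,1]$. Its norm and its rank are both at most $M$.

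Suppose that $f$ is an integer combination of $L \leq p^{n/80}$ cosets. A coset of $K \leq G$ meets a proportion $|G:KZ|^{-1}$ of the cosets of $Z$. There is therefore some $(a_0,b_0,0)Z$ which meets none of our $L$ cosets having $|G:KZ|>L$.

Consider one of the others, and let $\Xi:=(K \cap Z)^\perp \leq \F_p^n$. The commutator of $(a,b,z)$ and $(a',b',z')$ is $ab'-a'b \in Z$. So, for $\xi \in \Xi$, the subspace $KZ/Z$ of $B \times B^\perp$ is isotropic for the alternating form $\beta_\xi(a,b')-\beta_\xi(a',b)$. This form has twice the rank of $\beta_\xi$, whence the codimension of $KZ/Z$ is at least the rank of $\beta_\xi$. That codimension is at most $n/80$, so every $\xi \in \Xi$ is at distance less than $n/10$ from a constant vector.

Let $\Xi_0$ be the set of $\xi \in \Xi$ of weight less than $n/10$. A sum of two such vectors is too light to be near a non-zero constant, so $\Xi_0$ is a subspace. Together with the constants it spans $\Xi$. Let $I$ be the union of the supports of the elements of $\Xi_0$. Their mean weight is $(1-1/p)|I|$, so $|I|<n/5$. Whether $z \in Z$ lies in a given coset of $K \cap Z$ depends only on $z|_I$.

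Restricting our representation of $f$ to $(a_0,b_0,0)Z$ we get a function $g:\F_p^n \rightarrow \Z$, which is a sum of functions of fewer than $n/5$ coordinates each, such that
\begin{equation*}
q(z):=\frac{1}{p}\sum_i{\overline{z_i}}-g(z)
\end{equation*}
vanishes on $Z$. All frequencies of $q$ have weight less than $n/5$. No two of them differ by a non-zero constant vector, so they restrict to distinct characters of $Z$. It follows that $q$ vanishes on all of $\F_p^n$. But $q(1,0,\dots,0)$ is not an integer, a contradiction.
\end{proof}

We turn to the upper bound. Following Green and Sanders \cite{gs1} we should like to remove a piece $f \ast m_H$ from $f$. The next result, proved in \S\ref{sec.split}, says that either this can be done cheaply, or a lot of mass lies over a small set of characters of a large subspace. It matters that the approximation is in norm, since this lets us work with exactly integral functions throughout.

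\begin{proposition}\label{prop.split}
Suppose that $G=\F_p^n$; $f:G \rightarrow R$ is non-zero with $N(f) \leq M$; and $\delta \in [1,2M]$. Put $T:=\delta^4\log^{13}M$. Then there is some $H \leq G$ such that one of the following holds.
\begin{enumerate}
\item There is a non-zero $H$-invariant $g:G \rightarrow R$, supported on at most $e^T$ cosets of $H$, with $N(g-f \ast m_H) \leq \frac{1}{8}$.
\item We have $|H| \geq e^{-T}|\supp f|$, and there is some $\Gamma \subset \wh{H}$ with $|\Gamma| \leq e^T$ and $\mu_H(\Gamma)>\delta \log(1+|\Gamma|)$.
\end{enumerate}
\end{proposition}

The functions $f \ast m_H$ and $f-f \ast m_H$ have disjoint spectra and $N(g) \geq 1$, so in the first case
\begin{equation}\label{eqn.drop}
N(f-g) \leq N(f)-\tfrac{3}{4} \text{ and } N(g) \leq N(f)+\tfrac{1}{8}.
\end{equation}

In the second case we shall get rid of all the mass over $\Gamma$ at once. Given a \textbf{line} (a one-dimensional subspace) $C \leq G$, a complement $G_C$ of $C$, and $\chi \in \wh{C}$, define the \textbf{twisted sum}
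\begin{equation*}
f_{C,\chi}:G_C \rightarrow R; x \mapsto \sum_{h \in C}{f(x+h)\overline{\chi(h)}}.
\end{equation*}
Its transform is the restriction of $\wh{f}$ to $\{\gamma:\gamma|_C=\chi\}$. On average over $\chi$ the norm is unchanged, while only a $p$th of $\Gamma$ remains. However, averaging provides only one good $\chi$ for each line, and we have no control over which. The following result, proved in \S\ref{sec.taylor}, says that one is enough.

\begin{proposition}\label{prop.taylor}
Suppose that $G=G' \oplus H$ has dimension at most $n$ over $\F_p$, where $n \geq 1$; $f:G \rightarrow R$; and for each line $C \leq H$ we are given some $\chi_C \in \wh{C}$. Then $\ell(f) \leq (2n)^{O(1)}\ell(f')$, where $f'$ is either $f_{C,\chi_C}$ for some line $C \leq H$, or the restriction of $f$ to a coset of $G'$.
\end{proposition}

Paying a power of $n$ for each decrease in the norm is an idea found in the parity decision trees of Shpilka, Tal and Volk \cite{stv}. Our gain is that each payment will buy a decrease of order $\delta$.

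\begin{proof}[Proof of Theorem \ref{thm.up}]
\emph{Reducing the dimension.} With $\delta=2M$ the second case of Proposition \ref{prop.split} is impossible. Applying the first case repeatedly, using (\ref{eqn.drop}) and taking coordinates, we write $f$ as a sum of at most $2M$ integer-valued functions of norm $O(M)$. Each is lifted from a quotient of $\F_p^n$ on which its support has size at most $\exp(M^{O(1)})$. By Lemma \ref{lem.dim} this support spans a space of dimension $M^{O(1)}$. Restriction to a subspace does not increase the norm, so we may assume that $n \leq M^{O(1)}$.

Let $Q=M^{O(1)}$ be the factor in Proposition \ref{prop.taylor}, and put $\delta:=M^{1/5}$. We shall use Proposition \ref{prop.split} with $2M$ and $6\delta$ in place of $M$ and $\delta$; let $T=M^{4/5+o(1)}$ be the resulting parameter, and put $\tau:=e^{4T}$. Define
\begin{equation*}
\Phi(f):=\E_\gamma{(|\wh{f}(\gamma)|_*-\tau)_+} \text{ and } \Theta(f):=N(f)+\Phi(f).
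\end{equation*}
The purpose of $\Phi$ is to register progress when Proposition \ref{prop.taylor} returns a restriction. Our original function has $\Theta \leq 2M$.

\emph{Claim.} Suppose that $f$ is an $R$-valued function on a space of dimension at most $n$, with $\Theta(f) \leq 2M$ and $|\supp f| \geq e^{6T}$. Then there is an $R$-valued function $f'$, on a space of dimension at most $n$, such that either
\begin{equation}\label{eqn.add}
\ell(f) \leq \ell(f')+O(Me^T) \text{ and } \Theta(f') \leq \Theta(f)-\tfrac{1}{2},
\end{equation}
or for some integer $k \geq 0$
\begin{equation}\label{eqn.mult}
\ell(f) \leq Q^{k+1}\ell(f') \text{ and } \Theta(f') \leq \Theta(f)-\tfrac{1}{4}(k+1)\delta.
\end{equation}

Granted this, we apply it until the support has size less than $e^{6T}$, at which point the length is $O(Me^{6T})$. Altogether
\begin{equation*}
\ell(f)=O(Q^{8M/\delta}M^2e^{6T}) \leq \exp(M^{4/5+o(1)}),
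\end{equation*}
as required.

\emph{Proof of the claim.} In the first case of Proposition \ref{prop.split} take $f':=f-g$. Then $\Phi(f') \leq \Phi(f-f \ast m_H)+\frac{1}{8} \leq \Phi(f)+\frac{1}{8}$, and (\ref{eqn.add}) follows from (\ref{eqn.drop}).

In the second case we have $H$ and a non-empty $\Gamma$ with
\begin{equation}\label{eqn.data}
|H| \geq e^{5T},\quad |\Gamma| \leq e^T,\quad \max_\gamma{|\wh{f}(\gamma)|_*} \leq 2Me^T|H| \quad\text{and}\quad \mu_H(\Gamma)>6\delta\log(1+|\Gamma|).
\end{equation}
Let $\Phi_\Gamma$ be defined like $\Phi$ but with the terms having $\gamma|_H \in \Gamma$ replaced by $0$, and put
\begin{equation*}
\Psi(f,H,\Gamma):=N(f)+\Phi_\Gamma(f)+\delta\log(1+|\Gamma|).
\end{equation*}
We have $\Phi(f)-\Phi_\Gamma(f) \geq \mu_H(\Gamma)-\tau|\Gamma|/|H| \geq \mu_H(\Gamma)-1$, and so
\begin{equation}\label{eqn.start}
\Psi(f,H,\Gamma) \leq \Theta(f)-\delta-1.
\end{equation}

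Starting from $(f_0,H_0,\Gamma_0):=(f,H,\Gamma)$ we construct triples $(f_i,H_i,\Gamma_i)$, and write $\Psi_i$ for the corresponding value of $\Psi$. If $\Gamma_i$ is empty we stop and put $f':=f_i$. Otherwise, each line $C \leq H_i$ and $\chi \in \wh{C}$ give a new triple
\begin{equation*}
\big((f_i)_{C,\chi},\ H_i \cap G_C,\ \{\gamma|_{H_i \cap G_C}:\gamma \in \Gamma_i \text{ and }\gamma|_C=\chi\}\big).
\end{equation*}
Average $\Psi$ of this triple over $\chi$. The first two terms are unchanged. By concavity the third is at most $\delta\log(1+|\Gamma_i|/p) \leq \delta\log(1+|\Gamma_i|)-\delta/4$. So for each $C$ there is some $\chi_C$ for which the new value is at most $\Psi_i-\delta/4$.

Apply Proposition \ref{prop.taylor} with these characters and any complement $G'$ of $H_i$. If it returns a twisted sum we take the corresponding triple as the next one. If it returns a restriction we stop and call this $f'$, regarded as a function on $G'$.

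The process stops at some $i=k \leq 8M/\delta$, with $\ell(f) \leq Q^{k+1}\ell(f')$ and $\Psi_k \leq \Psi_0-k\delta/4$. By (\ref{eqn.start}) it is enough for (\ref{eqn.mult}) that $\Theta(f') \leq \Psi_k+1$.

This is immediate if $\Gamma_k$ is empty. Otherwise $f'(x)=f_k(y+x)$ for some $y$, and $\wh{f'}(\gamma')$ is the mean of $\wh{f_k}(\gamma)\gamma(y)$ over the $|H_k|$ extensions $\gamma$ of $\gamma'$. In particular $N(f') \leq N(f_k) \leq 2M$. Every value of $\wh{f_k}$ is a value of $\wh{f}$, and $|H_k|=p^{-k}|H|$. So by (\ref{eqn.data}) the extensions lying over $\Gamma_k$ contribute at most $2Me^{2T}p^k \leq e^{3T}$ to this mean. Applying convexity to the remaining extensions,
\begin{equation*}
\Phi(f') \leq \Phi_{\Gamma_k}(f_k)+e^{3T}\,\mathbb{P}_{\gamma'}(|\wh{f'}(\gamma')|_*>\tau) \leq \Phi_{\Gamma_k}(f_k)+2Me^{-T}.
\end{equation*}
The claim follows.
\end{proof}

\section{Codes}\label{sec.code}

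The codes we need can be chosen at random.

\begin{proof}[Proof of Proposition \ref{prop.code}]
Write $n=2k$, let $A$ be a uniformly random $k \times k$ matrix over $\F_p$, and put $B:=\{(x,Ax):x \in \F_p^k\}$. Then $B^\perp=\{(-A^ty,y):y \in \F_p^k\}$, and if $\xi=(\xi',\xi'')$ the matrix of $\beta_\xi$ has entries $(\xi_i''-\xi_j')A_{ij}$.

Suppose that $\xi$ has distance at least $k/5$ from every constant. Let $c$ be a most common entry of $\xi'$, and let $d'$ and $d''$ count the entries of $\xi'$ and $\xi''$ other than $c$, so that $d'+d'' \geq k/5$. For every $i$ there are at least $d'$ indices $j$ with $\xi_j' \neq \xi_i''$, and there are at least $k/2$ if $\xi_i'' \neq c$. The number of such pairs $(i,j)$ is therefore at least $\max\{kd',kd''/2\} \geq k^2/15$.

The corresponding entries are independent and uniform. There are at most $p^{k^2/20}$ matrices of rank at most $k/40$, so $\beta_\xi$ has such a rank with probability at most $p^{-k^2/60}$. A union bound over the $p^{2k}$ choices of $\xi$ finishes the proof.
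\end{proof}

\section{Averages which are nearly integral in norm}\label{sec.split}

We choose $H$ by increasing the mass over the trivial character, as in \cite{gk,gs1,san19}. We then use the moments of a positive definite majorant of $f$ to control the rounding error. This last step develops the approximate homomorphism property in \cite[\S3]{gs1}.

\begin{proof}[Proof of Proposition \ref{prop.split}]
Assume that the second conclusion fails for every $H$. Put $S:=\supp f$, and apply Lemma \ref{lem.pfr} to a coordinate $u_0$ of $f$ with largest support to get $H_0$ with $|H_0| \geq M^{-O(1)}|S|$. Set
\begin{gather*}
\epsilon:=\frac{1}{\log^2M},\quad \theta:=\frac{\epsilon}{\delta\log M},\quad \eta:=\epsilon\theta,\\
d:=\Big\lfloor \frac{T}{4\log p}\Big\rfloor,\quad J:=2\lceil \delta/\eta\rceil \quad\text{and}\quad L_0:=6J\log M.
\end{gather*}
Thus $\delta/\eta=\delta^2\log^5M$ and $L_0\theta^{-2}=O(\delta^4\log^{12}M)=o(d)$.

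If $H \leq H_0$ has codimension at most $2d$ in $H_0$ then $|H| \geq e^{-T}|S|$, so by assumption
\begin{equation}\label{eqn.light}
\mu_H(\Gamma) \leq \delta\log(1+|\Gamma|) \text{ whenever }|\Gamma| \leq e^T.
\end{equation}
Among these subspaces choose $H$ to maximise $\mu_H(\{1\})-\eta\codim_{H_0}H$. Comparing with $H_0$ and using (\ref{eqn.light}) we see that $\codim_{H_0}H \leq \delta/\eta \leq d$. Hence $|S|/|H| \leq e^{O(J)}$. Comparing with the annihilator of $V$ in $H$ we also get
\begin{equation}\label{eqn.spread}
\mu_H(V \setminus \{1\}) \leq \eta\dim V \text{ for all }V \leq \wh{H} \text{ with }\dim V \leq d.
\end{equation}

\emph{Moments of the majorant.} Put $\nu(1):=0$ and $\nu(\chi):=\sum_{k=1}^{p-1}{\mu_H(\{\chi^k\})}$ for $\chi \neq 1$. Let $\psi:=\sum_\chi{\nu(\chi)\chi}$, a real function on $H$ bounded by $pM$.

Suppose that $X \subset H$ has density at least $e^{-L}$, where $1 \leq L \leq L_0$. Parseval's theorem gives $|\Spec_s(X)| \leq e^Ls^{-2}$. So by (\ref{eqn.light}) we have $\nu(\Spec_s(X))=O(\delta L\log M)$ for $s \geq M^{-2}$. By Lemma \ref{lem.chang} and (\ref{eqn.spread}) we have $\nu(\Spec_s(X))=O(\eta Ls^{-2})$ for $s \geq \theta$. Therefore
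\begin{equation*}
|\E_{x \in X}{\psi(x)}| \leq \int_0^1{\nu(\Spec_s(X))ds}=O\big(M^{-1}+\theta\delta L\log M+\eta L\theta^{-1}\big)=O(\epsilon L).
\end{equation*}
Taking $X$ to be a level set of $\psi$ shows that $|\psi|=O(\epsilon L)$ outside a set of density $2e^{-L}$. Integrating this tail bound,
\begin{equation}\label{eqn.mom}
(\E|\psi|^r)^{1/r} \leq O(\epsilon r)+pM(2e^{-L_0})^{1/r}=O(\epsilon r) \text{ for }1 \leq r \leq 2J.
\end{equation}

\emph{Rounding.} Let $u$ be any coordinate of $f$, and put $w:=u-u \ast m_H$. The characters appearing in $w$ are non-trivial on $H$. Averaging $w^r$ over $H$ retains those products of $r$ of them which are trivial on $H$. By (\ref{eqn.coord}) and (\ref{eqn.mom}) it follows that
\begin{equation}\label{eqn.pow}
\|w^r \ast m_H\|_{A(G)} \leq O(1)^r\sum_{\chi_1\cdots\chi_r=1}{\nu(\chi_1)\cdots\nu(\chi_r)}=O(1)^r\E{\psi^r}=O(\epsilon r)^r
\end{equation}
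for integers $2 \leq r \leq 2J$. The same bound then holds pointwise.

The case $r=2$ shows that $|w|<\frac{1}{4}$ somewhere on each coset of $H$. We may therefore write $u \ast m_H=g_u+\phi$, where $g_u$ and $\phi$ are $H$-invariant, $g_u$ is integer-valued and $|\phi|<\frac{1}{4}$. Now $\phi+w$ is integer-valued, so
\begin{equation*}
\sin(2\pi \phi)=-\sin(2\pi w) \ast m_H.
\end{equation*}
Expand the right hand side by Taylor's theorem. The linear term vanishes. By (\ref{eqn.pow}) the terms of degree $3 \leq r<J$ have total norm at most $\sum_{r \geq 3}{O(\epsilon r)^r/r!}=O(\epsilon)$.

The remainder $\rho$ is $H$-invariant and satisfies $|\rho| \leq \frac{(2\pi)^J}{J!}w^J \ast m_H$. By the Cauchy-Schwarz inequality and Parseval's theorem its algebra norm is at most its $\ell_2(G/H)$-norm. Using $(w^J \ast m_H)^2 \leq (w^{2J-2} \ast m_H)(w^2 \ast m_H)$ and (\ref{eqn.pow}) we get
\begin{equation*}
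\|\rho\|_{A(G)}^2 \leq O(\epsilon)^{2J-2}\frac{1}{|H|}\sum_{x \in G}{w(x)^2} \leq O(\epsilon)^{2J-2}\frac{M^2|S|}{|H|}=O(\epsilon^2).
\end{equation*}
Thus $\|\sin(2\pi\phi)\|_{A(G)}=O(\epsilon)$. Since $|\phi|<\frac{1}{4}$ and $A(G)$ is a Banach algebra, the power series for $\arcsin$ gives $\|\phi\|_{A(G)}=O(\epsilon)$.

Let $g$ be the function with coordinates $g_u$. Then $N(g-f \ast m_H)=O(\epsilon) \leq \frac{1}{8}$. Where $g_u \neq 0$ we have $|u \ast m_H| \geq \frac{3}{4}$, so $g$ is supported on $O(M|S|/|H|) \leq e^T$ cosets.

Finally, suppose that $g_{u_0}=0$. Then the corresponding $w$ has modulus at least $\frac{3}{4}$ on $\supp u_0$, and this set has density at least $M^{-O(1)}$ in some coset of $H$. That contradicts (\ref{eqn.pow}) with $r=2\lceil \log M\rceil$, for which $\epsilon r=o(1)$. Hence $g \neq 0$.
\end{proof}

\section{A Taylor formula}\label{sec.taylor}

Here we prove Proposition \ref{prop.taylor}. When $p=2$ a twisted sum is just a sum or difference of two translates, and the result is a matter of telescoping. For odd $p$ a difference is not a twisted sum, and we shall show instead that suitable differences of bounded order are combinations of the given ones.

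Fix $H$ and the characters $\chi_C$. All subspaces in the next three lemmas are subspaces of $H$. We call $\gamma \in \wh{W}$ a \textbf{survivor} on $W$ if $\gamma|_C \neq \chi_C$ for every line $C \leq W$.

\begin{lemma}\label{lem.few}
There are at most $b:=(p-1)^2$ survivors on any subspace $W$.
\end{lemma}

\begin{proof}
Suppose that there are $s$. For each $h \in W$ their values at $h$ omit some $p$th root of unity, so at least $s^2/(p-1)$ ordered pairs of survivors agree at $h$. The mean of this number over $h$ is $s+s(s-1)/p$. Comparing the two gives the bound.
\end{proof}

Say that $\gamma \in \wh{W}$ is \textbf{$j$-robust} if it extends to a survivor on every $W' \geq W$ with $\dim W'/W \leq j$. Robust characters are survivors, and a restriction of a $j$-robust character is $j$-robust.

\begin{lemma}\label{lem.robust}
There is some $j_0=O(1)$ such that every $j_0$-robust character extends to a survivor on $H$.
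\end{lemma}

\begin{proof}
First, if $\gamma \in \wh{W}$ is $(2+p^2j)$-robust and $\dim W'/W \leq 2$, then $\gamma$ has a $j$-robust extension to $W'$. If not, each of its at most $p^2$ extensions fails to extend to a survivor on some space of dimension at most $j$ over $W'$. Then $\gamma$ fails to extend to a survivor on the sum of these spaces, a contradiction.

Put $j_b:=0$ and $j_i:=2+p^2j_{i+1}$ for $i<b$, and let $\gamma \in \wh{W_0}$ be $j_0$-robust. Given $W_i$, let $Z_i$ be the set of $j_i$-robust extensions of $\gamma$ to $W_i$. If $\gamma$ has more than $|Z_i|$ extensions that are $j_{i+1}$-robust on some $W' \geq W_i$ with $\dim W'/W_i \leq 2$, then let $W_{i+1}$ be such a space. Since $|Z_i| \geq i+1$, Lemma \ref{lem.few} shows that this stops at some $i<b$.

At that point each member of $Z_i$ has exactly one $j_{i+1}$-robust extension to each such $W'$. Fix a member. By uniqueness its extensions are compatible under restriction, so they define a function on $H$. Any two elements of $H$ lie in a common $W'$, so this function is a character and a survivor.
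\end{proof}

We write $[h]$ for the basis elements of the group ring $R[W]$, and extend characters linearly to ring homomorphisms $R[W] \rightarrow R$. A \textbf{difference} is an element $[h]-\zeta$ with $h \in H$ and $\zeta^p=1$. Put $e_C:=\sum_{h \in C}{\overline{\chi_C(h)}[h]}$, and let $\mathcal{J}_W$ be the ideal of $R[W]$ generated by the $e_C$ with $C \leq W$.

\begin{lemma}\label{lem.ideal}
There is some $m=O(1)$ with the following property. Suppose that $\alpha$ is a product of $b$ differences with $\gamma(\alpha)=0$ for every survivor $\gamma$ on $H$, and $\beta$ is a product of $m$ differences. Then $\alpha\beta$ is a sum of $O(1)$ elements of the form $\pm\omega^k[h]e_C$.
\end{lemma}

\begin{proof}
We have $\alpha \in R[W]$ with $\dim W \leq b$. Apply Lemma \ref{lem.robust} to each character of $W$ that does not extend to a survivor on $H$, and add up the spaces witnessing that these are not $j_0$-robust. This gives $W' \geq W$, of dimension at most some fixed $a=O(1)$, such that every survivor on $W'$ annihilates $\alpha$. By Fourier inversion
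\begin{equation*}
|W'|\alpha=\sum_{\gamma \in \wh{W'}}{\gamma(\alpha)\sum_{h \in W'}{\overline{\gamma(h)}[h]}}.
\end{equation*}
If $\gamma(\alpha) \neq 0$ then $\gamma|_C=\chi_C$ for some line $C \leq W'$, and the inner sum is a multiple of $e_C$. Hence $p^a\alpha \in \mathcal{J}_{W'}$.

It remains to remove the factor $p^a$. Put $m:=a(p-1)^2$, and let $U$ be spanned by $W'$ and the vectors appearing in $\beta$. Reduction modulo $1-\omega$ takes $R[U]$ to $\F_p[U]$. It takes differences into the augmentation ideal $I$, and it takes $e_C$ to $([h]-1)^{p-1}$ for any generator $h$ of $C$.

Every class in $I/I^2$ has the form $[h]-1$, and $(p-1)!$ is invertible in $\F_p$. So by polarisation the elements $([h]-1)^{p-1}$ span $I^{p-1}/I^p$. Since $I$ is nilpotent they generate $I^{p-1}$. Thus any product of $p-1$ differences from $U$ lies in $\mathcal{J}_U+(1-\omega)R[U]$.

As $(1-\omega)^{p-1}$ is a unit multiple of $p$, we get $\beta \in \mathcal{J}_U+p^aR[U]$, and so $\alpha\beta \in \mathcal{J}_U$. Finally $\dim U=O(1)$, so up to isomorphism there are $O(1)$ possibilities for $U$, $\alpha$, $\beta$ and $(\chi_C)_{C \leq U}$. This bounds the number of terms.
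\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.taylor}]
Let $R[H]$ act on functions by $([h]u)(x):=u(x+h)$. For $u:G \rightarrow R$, $\zeta^p=1$ and $0 \leq k<p$ we have
\begin{equation*}
u(x+kh)=\zeta^ku(x)+\sum_{j=0}^{k-1}{\zeta^{k-1-j}(([h]-\zeta)u)(x+jh)}.
\end{equation*}
Fix a basis $h_1,\dots,h_d$ of $H$ and any $\gamma \in \wh{H}$. Use this identity with $(h,\zeta)=(h_i,\gamma(h_i))$ to set each $H$-coordinate to $0$ in turn. This writes $u$ as a sum of at most $pd+1$ terms. The first is a character times $u|_{G'}$ composed with the projection onto $G'$. Each of the others is the product of a character, a function of one coordinate whose values are $0$ or roots of unity, and some $([h_i]-\gamma(h_i))u$ composed with an affine map. Hence
\begin{equation}\label{eqn.taylor}
\ell(u)=O\Big(\ell(u|_{G'})+\sum_{i=1}^d{\ell\big(([h_i]-\gamma(h_i))u\big)}\Big).
\end{equation}

By Lemma \ref{lem.few} there are $\gamma_1,\dots,\gamma_{b+m} \in \wh{H}$ whose first $b$ members include all the survivors on $H$. Starting with $u=f$, iterate (\ref{eqn.taylor}) to depth $b+m$, using $\gamma_j$ at depth $j$. This bounds $\ell(f)$ by $O(1)$ times a sum of $(2n)^{O(1)}$ terms of two kinds.

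The first kind is $\ell((\alpha f)|_{G'})$ with $\alpha$ a product of $O(1)$ differences. This is at most $O(1)$ times the length of the restriction of $f$ to some coset of $G'$.

The second kind is $\ell(\alpha\beta f)$ with $\alpha$ and $\beta$ as in Lemma \ref{lem.ideal}. This is $O(\ell(e_Cf))$ for some $C$. Since $(e_Cf)(x+h)=\chi_C(h)f_{C,\chi_C}(x)$ for $x \in G_C$ and $h \in C$, we have $\ell(e_Cf)=O(\ell(f_{C,\chi_C}))$. The proposition follows.
\end{proof}

\section{Functions of small rank}\label{sec.rank}

We return to arbitrary finite groups. Write $\det \Lambda$ for the covolume of a lattice in its span, with $\det\{0\}=1$. The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{rsd} says that if $\Lambda \subset \R^r$ and every sublattice of $\Lambda$ has covolume at least $1$, then
\begin{equation}\label{eqn.rm}
\sum_{y \in \Lambda}{\exp(-\pi t^2\|y\|^2)} \leq \frac{3}{2} \text{ where } t:=10(\log r+2).
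\end{equation}
We apply it on the two sides of a cut in the canonical filtration \cite{gra} of a lattice attached to $f$.

\begin{proof}[Proof of Theorem \ref{thm.rank}]
Taking real parts we may write $f(x)=\langle xu,v\rangle$ for an orthogonal action of $G$ on a Euclidean space, with $\|u\|,\|v\| \leq \sqrt{M}$. Project onto the span of $Gu$ and then onto the span of the orbit of the new $v$. After this both orbits span the space, whose dimension is therefore $r$. The $\Z$-span $\Lambda$ of $Gu$ has integer inner products with the spanning set $Gv$, so it is a lattice.

Let $\Lambda_0$ be a sublattice of least covolume, and of greatest rank subject to this; it is necessarily primitive. The standard inequality
\begin{equation*}
\det(\Lambda_1 \cap \Lambda_2)\det(\Lambda_1+\Lambda_2) \leq \det\Lambda_1\det\Lambda_2
\end{equation*}
shows that a sum of two minimisers is a minimiser. So $\Lambda_0$ is unique, and hence $G$-invariant. Let $P$ be the orthogonal projection onto its span.

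Every sublattice of $(1-P)\Lambda$ has covolume $\det\Lambda_1/\det\Lambda_0$ for some $\Lambda_0 \leq \Lambda_1 \leq \Lambda$. Every primitive sublattice of the dual $\Lambda_0^*$ has covolume $\det\Lambda_1/\det\Lambda_0$ for some $\Lambda_1 \leq \Lambda_0$. Thus (\ref{eqn.rm}) applies to both lattices, and each has $\exp(O(M\log^2r))$ points of norm at most $\sqrt{M}$.

Now $(1-P)u \in (1-P)\Lambda$ and $Pv \in \Lambda_0^*$, so the stabilisers $H$ and $K$ of these two vectors have index $\exp(O(M\log^2r))$. Finally
\begin{equation*}
f(x)=\langle x(1-P)u,v\rangle+\langle u,x^{-1}Pv\rangle.
\end{equation*}
The first term depends only on $xH$ and the second only on $Kx$. So $f$ is constant on each set $xH \cap Kx=x(H \cap x^{-1}Kx)$. These cosets partition $G$, and there are at most $|G:H||G:K|$ of them.
\end{proof}

\end{document}
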